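\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Limits for Cross-validated Argmin Inference:\\ Weighting, Tails and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\noindent\textbf{Abstract} We determine the accuracy of the normal approximation behind the argmin confidence set of Zhang, Lee and Lei, who proved asymptotic normality for bounded data and a weighting parameter $\lambda=o(\sqrt n)$. For sub-exponential coordinates we prove a Berry--Esseen bound of order $(1+\lambda)/\sqrt n$, in every dimension and for every number of folds. The order is optimal. For coordinates with only $q>2$ moments and $\lambda\ge1$, the studentized leave-one-out statistic is uniformly asymptotically normal if and only if $\lambda=o(\sqrt n)$ and the dimension satisfies $\log p=o(n^{(q-2)/(2q-2)}\log n)$. We find the exact order of its worst-case error once $p$ exceeds a fixed power of $n$. Beyond the threshold, coverage can drop to $1/2$. The main tool is a normal approximation that allows a few observations to change the weights completely.

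\section{Introduction}

Suppose that we observe IID vectors $X_1,\dots,X_n\in\mathbb R^p$ with unknown mean $\mu$, and wish to locate
\[
\Theta=\{r\in[p]:\mu_r=\min_s\mu_s\}.
\]
In model selection, $X_{j,s}$ is the loss of model $s$ on test point $j$, and $\Theta$ is the set of best models. A confidence set $\widehat C$ has marginal coverage $1-\alpha$ if it contains each given $r\in\Theta$ with at least that probability. Ties are allowed, and $p$ may be much larger than $n$.

\citet{ZLL} construct $\widehat C$ by comparing each coordinate with a cross-validated softmin of the others, with weighting parameter $\lambda$. Their main result, Theorem~3.1 of that paper, gives asymptotic normality of the centered statistic in any dimension. It assumes bounded entries, a covariance matrix with eigenvalues bounded below, and $\lambda=o(\sqrt n)$. For sub-Weibull entries of order $\gamma\ge1$ they require $\lambda=o(\sqrt n/\log^{1/\gamma}p)$. Losses are often unbounded and can be heavy-tailed, so it matters which of these restrictions belong to the method and which to its analysis.

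We answer this question with matching upper and lower bounds on the Kolmogorov distance to the normal law.
\begin{enumerate}
\item For sub-exponential coordinates the worst-case distance has order
\[
\min\{1,\ (1+\lambda)/\sqrt n\}.
\]
The upper bound holds for all $p$ and all numbers of folds, also after studentization. Thus neither boundedness nor a logarithmic factor is needed, while $\lambda=o(\sqrt n)$ is necessary. No dimension-free result holds for sub-Weibull order $\gamma<1$.
\item For coordinates with $q>2$ moments, the worst-case distance of the studentized leave-one-out statistic has order
\[
\min\Big\{1,\ \frac{\lambda}{\sqrt n}+\Big(1+\frac{\log p}{\log n}\Big)^{1-1/q}n^{1/q-1/2}\Big\}.
\]
The upper bound always holds. The lower bound holds when $\lambda\ge1$ and $p$ exceeds a fixed power of $n$. For example, with three moments the method tolerates $\log p=o(n^{1/4}\log n)$, and this cannot be improved.
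\end{enumerate}
The second result lies outside the usual stability theory of cross-validation. In this regime the weights need not concentrate, and the statistic need not be asymptotically normal under any deterministic scaling. Studentization restores normality.

\paragraph{Related work.}
Central limit theorems for cross-validation under stability conditions are due to \citet{AZ} and \citet{Bayle}. The monograph of \citet[Theorem~5.9]{Lei} applies this theory to the softmax statistic. For bounded data, the stability estimates of \citet{ZLL}, inserted in the Berry--Esseen bound that they derive from \citet{SZ}, give the rate $n^{-1/2}+(\lambda/\sqrt n)^{1/2}$. The closest quantitative result we know is that of \citet[Theorem~2.1 and Example~2.4]{LA}. They couple the deterministically centered leave-one-out statistic to a Gaussian variable, for entries in $[0,1]$ and $1\le\lambda\le\sqrt{n-1}$. With the variance bounded below, their error scale is $\lambda\log^2(ep)/\sqrt n$. Linear dependence on $\lambda$ therefore already appears there, for bounded data and with a dimension factor. Softmax smoothing for inference on optimal values is studied by \citet{CAS}.

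\citet{KR} and \citet{TK} use a single sample split instead of cross-validation. The test of \citet{KR} is valid in every dimension under a Lindeberg-type condition. Our lower bounds show that the leave-one-out procedure does not share this property, and they quantify the difference.

The proofs use the Berry--Esseen inequality of \citet{CS}, the bounded-increment form of Stein's method \citep{CGS}, and the second-difference covariance identity used by \citet{AZ} and \citet{ZLL}. Stability arguments for averages under exponential weights appear in \citet{SU} and \citet{KCS}. Parity rules, which enter our counterexamples, are a familiar source of bad behavior for leave-one-out estimates; see \citet{KeR}.

\paragraph{Notation}
The folds $I_1,\dots,I_V$ partition $[n]=\{1,\dots,n\}$ into $V\ge2$ sets of equal size, and $j\in I_{v_j}$. The case $V=n$ is leave-one-out (LOO). We write $\E_i$ for integration over $X_i$ alone, and $\nabla_iF$ for $F$ minus its value when $X_i$ is replaced by an independent copy $X_i'$. Products, powers, absolute values and inequalities of vectors are coordinatewise. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $\dK(T)=\sup_x|\Pp(T\le x)-\Phi(x)|$. By convention $0/0=0$ and $x/0=\pm\infty$ according to the sign of $x$.

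\section{Methods}

\subsection{The Exponentially Weighted Statistic}
We recall the procedure of \citet{ZLL}. Fix $r\in[p]$ and put
\[
Y_j=(X_{j,r}-X_{j,s})_{s\ne r},\qquad \theta=\E Y_1,\qquad \xi_j=Y_j-\theta .
\]
Then $r\in\Theta$ exactly when $\theta\le0$. Let $\lambda\ge0$ be deterministic and let $t=\lambda/(n-n/V)\le2\lambda/n$. For $J\subseteq[n]$ define a probability vector $w(J)$ by
\[
w(J)_s\propto\exp\Big(\lambda\theta_s+t\sum_{j\in J}\xi_{j,s}\Big),\qquad s\ne r .
\]
Observation $j$ is evaluated with the weights $\hat w_j=w([n]\setminus I_{v_j})$. These are proportional to $\exp(-\lambda\hat\mu_s)$, where $\hat\mu$ is the out-of-fold sample mean, so they can be computed from the data. Set
\[
D_j=\ip{\hat w_j}{Y_j},\qquad \bar D=\frac1n\sum_jD_j,\qquad \hat\sigma_r^2=\frac1n\sum_j(D_j-\bar D)^2,\qquad T_r=\frac{\sqrt n\,\bar D}{\hat\sigma_r}.
\]
The confidence set is $\widehat C=\{r:T_r<z_{1-\alpha}\}$, where $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.

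Subtracting the random center $\ip{\hat w_j}{\theta}$ from $D_j$ leaves $K_j=\ip{\hat w_j}{\xi_j}$. With $\sigma_r^2=\operatorname{Var}(D_1)$, define
\[
W=\frac1{\sqrt n}\sum_jK_j,\qquad \tilde T_r=\frac W{\sigma_r},\qquad \hat T_r=\frac W{\hat\sigma_r}.
\]
Theorem~3.1 of \citet{ZLL} concerns $\tilde T_r$. Coverage is governed by $\hat T_r$, because $T_r\le\hat T_r$ when $r\in\Theta$.

\subsection{Classes of Distributions}
Fix $M,\sigma_0>0$. We always assume
\begin{equation}\label{eq:nd}
\operatorname{Var}\ip{\nu}{Y_1}\ge\sigma_0^2\quad\text{for every probability vector }\nu .
\end{equation}
This holds if the smallest eigenvalue of $\operatorname{Cov}(X_1)$ is at least $\sigma_0^2$, and it also permits singular covariances. Among the laws satisfying \eqref{eq:nd}, we consider
\begin{align*}
\mathcal P_{\exp}&:\quad \max_s\E\exp(|Y_{1,s}|/M)\le2,\ \text{ with arbitrary dimension};\\
\mathcal P_q(p)&:\quad \max_s\E|Y_{1,s}|^q\le M^q,\ \text{ with dimension at most }p .
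\end{align*}
Both tail conditions concern one coordinate at a time. All constants below are independent of $r$.

\section{Asymptotic Normality and Coverage}

\begin{theorem}\label{th:exp}
There is a constant $C=C(M,\sigma_0)$ such that, for all $n,V,\lambda$ and every law in $\mathcal P_{\exp}$,
\[
\max\{\dK(\tilde T_r),\ \dK(\hat T_r)\}\le C\,\frac{1+\lambda}{\sqrt n}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:exp}. The theorem contains the main theorem of \citet{ZLL} and their sub-Weibull extension. For polynomial tails, define
\begin{equation}\label{eq:eps}
k=1+\frac{\log p}{\log n},\qquad \epsilon=\epsilon_q(n,p)=k^{1-1/q}\,n^{1/q-1/2}.
\end{equation}

\begin{theorem}\label{th:poly}
Let $q>2$. The following hold for all $n,p,\lambda$ and every law in $\mathcal P_q(p)$.
\begin{enumerate}
\item[(a)] If $V=n$, then $\dK(\hat T_r)\le C(\lambda/\sqrt n+\epsilon)$, where $C=C(q,M,\sigma_0)$.
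\item[(b)] For any $V$ and all $x>0$, $\ \Pp(\hat T_r\ge x)\le1-\Phi(x)+C_V(\lambda/\sqrt n+\epsilon)$, where $C_V=C(q,M,\sigma_0,V)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:poly}.

\begin{remark}\label{rem:stud}
(Studentization is essential) Part (a) is false for $\tilde T_r$. For any $1\le\lambda\le\sqrt n$ there are laws in $\mathcal P_q(p)$, with $p$ polynomial in $n$, under which $W$ converges to a nontrivial mixture of $\mathcal N(0,1)$ and $\mathcal N(0,2)$. See Appendix~\ref{app:heavy}.
\end{remark}

Since $T_r\le\hat T_r$ for $r\in\Theta$, the two theorems give finite-sample coverage bounds.

\begin{corollary}
Let $r\in\Theta$ and $\alpha<1/2$. Over $\mathcal P_{\exp}$, for every $V$, we have $\Pp(r\in\widehat C)\ge1-\alpha-C(1+\lambda)/\sqrt n$. Over $\mathcal P_q(p)$, for LOO or for fixed $V$, we have $\Pp(r\in\widehat C)\ge1-\alpha-C(\lambda/\sqrt n+\epsilon)$.
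\end{corollary}

\subsection{Key Ingredients to Theorems~\ref{th:exp} and~\ref{th:poly}}
For Theorem~\ref{th:exp}, we measure the effect of $X_i$ on the weights by an average under weights computed without $X_i$. Independence then reduces each estimate to a moment of a single coordinate, so no maximum over coordinates appears.

With polynomial tails, one large entry can move all the weight to a new coordinate. The next lemma separates this effect from the smooth part of the perturbation. For a probability vector $\nu$ and vectors $f,G\ge0$, write
\[
\nu[f,G]=\ip{\nu}{fG}+\ip{\nu}{f}\ip{\nu}{G}.
\]

\begin{lemma}\label{lem:pert}
Let $\nu$ and $\omega\propto\nu e^{ty}$ be probability vectors, where $0\le t\le n^{-1/2}$. Put $\chi_s=\ind\{|y_s|>\sqrt n\}$ and $\rho=\ip{\omega+\nu}{\chi}$. For every vector $G\ge0$,
\[
\ip{|\omega-\nu|}{G}\le4e^2t\,\nu[|y|,G]+2\nu[\chi,G]+2\omega[\chi,G]+\ind\{\rho\ge\tfrac12\}\ip{\omega+\nu}{G}.
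\]
\end{lemma}

With high probability, no coordinate has more than $Ck$ centered entries exceeding $\sqrt n$ in absolute value. The total influence of such entries on the weights is therefore $O(k)$. After truncation at $\tau=(n/k)^{1/q}$, each influential observation contributes $O(\tau/\sqrt n)$ to $W$. This explains the rate $\epsilon=k\tau/\sqrt n$. We turn it into a proof with the following version of Stein's method, in which a large increment costs no more than an increment of size one.

\begin{lemma}\label{lem:stein}
Let $T,T_i,A_i$, $i\in[n]$, be functions of the sample. Suppose that $T_i$ does not depend on $X_i$, that $\E_iA_i=0$, and that $|A_i|\le a$. Then
\[
\dK(T)\le a(2+\E|T|)+\E\Big|T-\sum_iA_i\Big|+\E\Big|1-\sum_iA_i^2\Big|+\sum_i\E\big[|A_i|\min\{1,|T-T_i-A_i|\}\big].
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:tools}. We apply Lemma~\ref{lem:stein} to two simpler statistics that bracket $W$. Their increments involve only first differences of the weights.

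\section{Lower Bounds and Sharp Thresholds}

In this section $V=n$. Every example has $\mu=0$, so that $\Theta$ contains all indices and $T_r=\hat T_r$. Every example also has a covariance matrix with smallest eigenvalue at least $1/3$. We take $\sigma_0\le1/2$ and $M\ge M_0$, for a sufficiently large absolute constant $M_0$. The proofs are in Appendix~\ref{app:lower}.

\begin{theorem}\label{th:lowlam}
There are absolute constants $c,n_0>0$ with the following property. For every $n\ge n_0$ and $\lambda\ge0$, some law with $p\le3$ and entries bounded by an absolute constant satisfies
\[
\min\{\dK(\tilde T_r),\ \dK(\hat T_r)\}\ge c\min\{1,(1+\lambda)/\sqrt n\}.
\]
\end{theorem}

\begin{theorem}\label{th:lowp}
Let $q>2$, $0<\gamma<1$ and $1\le\lambda\le\sqrt n$.
\begin{enumerate}
\item[(a)] There are $a_q,c,n_0>0$, depending only on $q$, such that for $n\ge n_0$ and $p\ge n^{a_q}$ some law in $\mathcal P_q(p)$ has $\dK(\hat T_r)\ge c\min\{1,\epsilon\}$.
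\item[(b)] If $\epsilon_q(n,p_n)\to\infty$, there are laws in $\mathcal P_q(p_n)$ with $\Pp(r\in\widehat C)\to1/2$ for every $\alpha\in(0,1)$.
\item[(c)] There are laws, of growing dimension, with $\max_s\E\exp(|Y_{1,s}|^\gamma)\le2e^4$ and $\Pp(r\in\widehat C)\to1/2$ for every $\alpha\in(0,1)$. Under these laws $|\tilde T_r|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
For LOO and all sufficiently large $n$,
\begin{align*}
\sup_{\mathcal P_{\exp}}\dK(\tilde T_r)\asymp\sup_{\mathcal P_{\exp}}\dK(\hat T_r)&\asymp\min\{1,(1+\lambda)/\sqrt n\}&&(\lambda\ge0),\\
\sup_{\mathcal P_q(p)}\dK(\hat T_r)&\asymp\min\{1,\lambda/\sqrt n+\epsilon_q(n,p)\}&&(\lambda\ge1,\ p\ge n^{a_q}).
\end{align*}
For any sequences $\lambda_n\ge1$ and $p_n\ge3$, we have $\sup_{\mathcal P_q(p_n)}\dK(\hat T_r)\to0$ if and only if
\[
\lambda_n=o(\sqrt n)\qquad\text{and}\qquad\log p_n=o\big(n^{(q-2)/(2q-2)}\log n\big).
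\]
\end{corollary}

\begin{proof}
The two orders follow by combining Theorems~\ref{th:exp}, \ref{th:poly}(a), \ref{th:lowlam} and \ref{th:lowp}(a). The condition on $p_n$ is equivalent to $\epsilon_q(n,p_n)\to0$. If it fails, then $\epsilon$ is bounded below along a subsequence. There $k\to\infty$, so eventually $p_n\ge n^{a_q}$ and the second order applies. Necessity of the condition on $\lambda_n$ follows from Theorem~\ref{th:lowlam}.
\end{proof}

\section{Discussion}
The weighting parameter and the dimension contribute separate terms to the error. With exponential tails only the first term is present. With polynomial tails the second term cannot be reduced by choosing a smaller $\lambda\ge1$, because rare entries can be large enough to control the weights.

Some questions remain open. Our lower bounds are for LOO, and the dimension threshold for fixed $V$ may be higher. The constant in Theorem~\ref{th:poly}(b) depends on $V$, so we have no sharp heavy-tailed result when $V\to\infty$ with $V<n$. For $p<n^{a_q}$, Theorem~\ref{th:poly} gives convergence, but we do not claim that its rate is optimal. Finally, all results concern deterministic $\lambda$ and unstandardized differences. They do not cover the data-driven tuning used in the experiments of \citet{ZLL}.

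\appendix

\section{Proof of Theorem~\ref{th:exp}}\label{app:exp}

Constants depend only on $M$ and $\sigma_0$. Put $\delta=(1+\lambda)/\sqrt n$. We may assume that $\delta$ is below a small constant, since otherwise the bound is trivial. Note that $t\le2\delta/\sqrt n$.

We use the following form of Theorem~2.1 of \citet{CS}. Let $g_i=g_i(X_i)$ be centered with $\sum_i\E g_i^2=1$, let $L_0=\sum_ig_i$, and let $\Delta$ be a function of the sample. Then
\begin{equation}\label{eq:cs}
\dK(L_0+\Delta)\le6.1\sum_i\E|g_i|^3+\E|L_0\Delta|+\sum_i\E|g_i\nabla_i\Delta|.
\end{equation}

\begin{lemma}[Dimension-free stability]\label{lem:stab}
Let $g$ be $Y_j$ or $\xi_j$, and let $i,l\notin I_{v_j}$ be distinct. Then
\[
\|\nabla_i\ip{\hat w_j}{g}\|_8\le Ct,\qquad\|\nabla_l\nabla_i\ip{\hat w_j}{g}\|_8\le Ct^2 .
\]
\end{lemma}

\begin{proof}
Let $\nu=w([n]\setminus(I_{v_j}\cup\{i,l\}))$ and $G=|g|+|\xi_i|+|\xi_i'|+|\xi_l|+|\xi_l'|$. These two vectors are independent. For $a,b\in[0,1]$ define
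\[
\nu_{a,b}\propto\nu\exp\big(t\{a\xi_i+(1-a)\xi_i'+b\xi_l+(1-b)\xi_l'\}\big),\qquad F(a,b)=\ip{\nu_{a,b}}{g}.
\]
The derivative $\partial_aF$ is $t$ times the covariance of $g$ and $\xi_i-\xi_i'$ under $\nu_{a,b}$. The derivative $\partial_a\partial_bF$ is $t^2$ times the third joint central moment of $g$, $\xi_i-\xi_i'$ and $\xi_l-\xi_l'$. Hence
\[
|\partial_aF|\le t\ip{\nu_{a,b}}{G^2},\qquad|\partial_a\partial_bF|\le8t^2\ip{\nu_{a,b}}{G^3}.
\]
The normalizing constant of $\nu_{a,b}$ is at least $\ip{\nu}{e^{-tG}}\ge1/\ip{\nu}{e^{tG}}$. Therefore $\ip{\nu_{a,b}}{G^\ell}\le\ip{\nu}{G^\ell e^{tG}}\ip{\nu}{e^{tG}}$. By Cauchy--Schwarz, Jensen's inequality and independence, the $L^8$ norm of this bound is at most
\[
\max_s\|G_s^\ell e^{tG_s}\|_{16}\,\max_s\|e^{tG_s}\|_{16}\le C\qquad(\ell=2,3),
\]
because $t$ is small. Integrating the derivatives proves the lemma. For the first bound the index $l$ can be omitted throughout.
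\end{proof}

\textbf{Part 1: the numerator.}
Let $\bar w=\E\hat w_1$, $L=n^{-1/2}\sum_j\ip{\bar w}{\xi_j}$, $R=W-L$ and $\sigma^2=\operatorname{Var}(L)$. Then $\sigma_0\le\sigma\le C$. The Efron--Stein inequality, applied conditionally on $X_j$, gives
\begin{equation}\label{eq:es}
\|\ip{\hat w_j-\bar w}{g}\|_2\le C\sqrt n\,t\le C\delta,\qquad g\in\{Y_j,\xi_j\}.
\end{equation}
Fix $i$ and put $F_j=\nabla_iK_j$ for $j\notin I_{v_i}$. Then
\[
\sqrt n\,\nabla_iR=\ip{\hat w_i-\bar w}{\xi_i-\xi_i'}+\sum_{j\notin I_{v_i}}F_j .
\]
We have $\E_jF_j=0$, and the operators $\E_j$ are commuting orthogonal projections. So for $j\ne l$,
\[
|\E F_jF_l|=|\E(F_j-\E_lF_j)(F_l-\E_jF_l)|\le\|\nabla_lF_j\|_2\|\nabla_jF_l\|_2\le Ct^4 .
\]
Thus $\|\sum_jF_j\|_2^2\le C(nt^2+n^2t^4)\le C\delta^2$. Since $\E R=0$, another use of Efron--Stein yields
\begin{equation}\label{eq:R}
\|\nabla_iR\|_2\le C\delta/\sqrt n,\qquad\|R\|_2\le C\delta .
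\end{equation}

\textbf{Part 2: the denominator.}
We have $\hat\sigma_r^2=(2n^2)^{-1}\sum_{j,l}(D_j-D_l)^2$ and $\|D_j\|_8\le C$. By Lemma~\ref{lem:stab},
\[
\|\nabla_i\hat\sigma_r^2\|_4\le\frac Cn\sum_j\|\nabla_iD_j\|_8\le C(n^{-1}+t)\le C\delta/\sqrt n .
\]
Comparing $D_j$ with the IID variables $\ip{\bar w}{Y_j}$ through \eqref{eq:es} gives $|\E\hat\sigma_r^2-\sigma^2|\le C\delta$ and $|\sigma_r-\sigma|\le C\delta$. By Efron--Stein, $\|\hat\sigma_r^2-\sigma^2\|_2\le C\delta$. In particular $\Pp(\hat\sigma_r<\sigma_0/2)\le C\delta^2$.

Let $S$ be either $\sigma_r$ or $\max\{\hat\sigma_r,\sigma_0/2\}$. It suffices to bound $\dK(W/S)$, and in both cases
\begin{equation}\label{eq:S}
S\ge\sigma_0/2,\qquad\|\nabla_iS^{-1}\|_4\le C\delta/\sqrt n,\qquad\|S^{-1}-\sigma^{-1}\|_2\le C\delta .
\end{equation}

\textbf{Conclusion.}
Write $W/S=L/\sigma+\Delta$. If $S'$ is the value of $S$ after replacing $X_i$, then
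\[
\Delta=\frac RS+L\Big(\frac1S-\frac1\sigma\Big),\qquad
\nabla_i\Delta=W\nabla_iS^{-1}+\frac{\nabla_iR}{S'}+(\nabla_iL)\Big(\frac1{S'}-\frac1\sigma\Big).
\]
We have $\|W\|_2+\|L\|_4\le C$ and $\|\nabla_iL\|_4\le C/\sqrt n$. H\"older's inequality, \eqref{eq:R} and \eqref{eq:S} give $\|\Delta\|_{4/3}\le C\delta$ and $\|\nabla_i\Delta\|_{4/3}\le C\delta/\sqrt n$. Apply \eqref{eq:cs} with $g_i=\ip{\bar w}{\xi_i}/(\sigma\sqrt n)$. Since $\|g_i\|_4\le C/\sqrt n$, each of the three terms is at most $C\delta$. \qed

\section{Proofs of Lemmas~\ref{lem:pert} and~\ref{lem:stein}}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
If $\rho\ge1/2$, the last term alone is an upper bound. Otherwise let $\omega'$ and $\nu'$ be $\omega$ and $\nu$ conditioned on $\{s:\chi_s=0\}$. Then
\[
|\omega-\omega'|\le\omega\,(\chi+2\ip{\omega}{\chi}),\qquad|\nu-\nu'|\le\nu\,(\chi+2\ip{\nu}{\chi}),\qquad\nu'\le2\nu .
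\]
Moreover $\omega'\propto\nu'e^{ty}$, and $|ty|\le1$ on the support of $\nu'$. Hence
\[
|\omega'-\nu'|=\nu'\,\frac{|e^{ty}-\ip{\nu'}{e^{ty}}|}{\ip{\nu'}{e^{ty}}}\le e^2t\,\nu'\,(|y|+\ip{\nu'}{|y|})\le4e^2t\,\nu\,(|y|+\ip{\nu}{|y|}).
\]
Add the three bounds and pair the sum with $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
Fix $x$, and let $f$ be the bounded solution of $f'(y)-yf(y)=\ind\{y\le x\}-\Phi(x)$. It satisfies $0\le f\le1$ and $|f'|\le1$ \citep[Lemma~2.3]{CGS}. Denote the last three terms of the claimed bound by $e_1,e_2,e_3$. Since $\E A_if(T_i)=0$,
\[
\Big|\E Tf(T)-\E\sum_iA_i\{f(T)-f(T-A_i)\}\Big|\le e_1+e_3 .
\]
Let $Q=\sum_iA_i^2$. Given the sample, draw $I=i$ with probability $A_i^2/Q$, draw $U$ uniformly from $[0,1]$, and set $T^*=T-UA_I$. If $Q=0$, set $T^*=T$. The sum in the last display equals $Q\,\E[f'(T^*)\mid X_1,\dots,X_n]$. Therefore
\[
|\E Tf(T)-\E f'(T^*)|\le e_1+e_2+e_3 .
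\]
Since $|T^*-T|\le a$, we also have $|T^*f(T^*)-Tf(T)|\le a(1+|T|)$. The equation for $f$ now gives $\dK(T^*)\le a(1+\E|T|)+e_1+e_2+e_3$. Finally, $\dK(T)\le\dK(T^*)+a$.
\end{proof}

\section{Proof of Theorem~\ref{th:poly}}\label{app:poly}

We prove both parts together, using blocks $B_1,\dots,B_m$ and reference sets $J_1,\dots,J_m$. For part (a), take $m=1$ and $B_1=J_1=[n]$. For part (b), take $m=V$, $B_h=I_h$ and $J_h=[n]\setminus I_h$. In both cases
\[
\hat w_j=w(J_h\setminus\{j\})\qquad\text{for }j\in B_h .
\]
Constants depend only on $q,M,\sigma_0$ and $m$.

\subsection{Truncation and a Good Event}
With $k$ and $\epsilon$ as in \eqref{eq:eps}, put
\[
\tau=(n/k)^{1/q},\qquad b=\tau/\sqrt n,\qquad\delta=\lambda/\sqrt n+\epsilon,
\]
so that $\epsilon=kb$. We may assume that $\delta$ is below a small constant. Then $n$ is large, $k\le\sqrt n$, and
\[
n^{1/(2q)}\le\tau\le n^{1/q},\qquad n^{-1/2}\le b\le\epsilon\le\delta\le\tfrac12,\qquad t\sqrt n\le2\delta\le1 .
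\]
Let $\zeta_{j,s}$ be $\xi_{j,s}\ind\{|\xi_{j,s}|\le\tau\}$ minus its mean, and let $\chi_{j,s}=\ind\{|\xi_{j,s}|>\sqrt n\}$. We have $|\zeta_{j,s}|\le2\tau$ and $\E\zeta_{j,s}^2\le C$. Since $\tau^{1-q}=\epsilon/\sqrt n$ and $\tau^{2-q}=\epsilon b$, the moment assumption gives
\begin{equation}\label{eq:trunc}
\E|\xi_{j,s}-\zeta_{j,s}|\le C\epsilon/\sqrt n,\qquad\E(\xi_{j,s}-\zeta_{j,s})^2\le C\epsilon b,\qquad\E\chi_{j,s}\le Cn^{-q/2}.
\end{equation}
The matrix $\Gamma=\operatorname{Cov}(\zeta_1)$ has entries bounded by $C$. By \eqref{eq:nd} and \eqref{eq:trunc}, $\ip{\nu}{\Gamma\nu}\ge\sigma_0^2/4$ for every probability vector $\nu$. Define
\[
N=\sum_j\chi_j,\qquad Z_h=\frac1{\sqrt n}\sum_{j\in B_h}\zeta_j,\qquad\hat\Gamma_h=\frac mn\sum_{j\in B_h}\zeta_j\zeta_j^\top .
\]

\begin{lemma}\label{lem:good}
There is an event $\mathcal G$ with $\Pp(\mathcal G^c)\le C/n$ on which, for all $h,s,s'$,
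\[
N_s\le Ck,\qquad|(\hat\Gamma_h-\Gamma)_{ss'}|\le C\epsilon,\qquad|Z_{h,s}|\le C\epsilon\sqrt n .
\]
\end{lemma}

\begin{proof}
For an integer $\ell\ge1$, $\Pp(N_s\ge\ell)\le(Cn^{1-q/2})^\ell\le n^{-\ell(q-2)/4}$. When $\ell=\lceil4k/(q-2)\rceil$, this is at most $n^{-k}=1/(np)$. A union bound proves the first assertion.

The products $\zeta_{j,s}\zeta_{j,s'}$ are bounded by $4\tau^2$ and have variance at most $C\tau^{(4-q)_+}$. Also $\log(np^2)\le2k\log n$. By Bernstein's inequality and a union bound, with probability at least $1-C/n$ all entries of $\hat\Gamma_h-\Gamma$ and $Z_h/\sqrt n$ are bounded in absolute value by
\[
C\Big(\tau^{(4-q)_+/2}\sqrt{\frac{k\log n}n}+\frac{\tau^2k\log n}n\Big)
=C\epsilon\Big(\tau^{(4-q)_+/2-1}\sqrt{\frac{\log n}k}+b\log n\Big).
\]
The last bracket is bounded, because $(4-q)_+/2<1$, $\tau\ge n^{1/(2q)}$ and $b\le n^{1/q-1/2}$.
\end{proof}

\subsection{Total Influence of the Observations}
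In this subsection, fix any $J\subseteq[n]$ and write $w=w(J)$, $w^i=w(J\setminus\{i\})$ and $\rho_i=\ip{w+w^i}{\chi_i}$. Lemma~\ref{lem:pert} applies with $(\omega,\nu,y)=(w,w^i,\xi_i)$. Its conclusion is trivially true when $i\notin J$. Since $w^i$ is independent of $X_i$, and $N_s\le n$ always,
\begin{equation}\label{eq:rho}
\sum_i\E\rho_i\le\E\max_sN_s+Cn^{1-q/2}\le Ck .
\end{equation}
Taking $G=|\zeta_i|$, and then the constant vector $G=1$, gives
\begin{equation}\label{eq:point}
\ip{|w-w^i|}{|\zeta_i|}\le Ct\ip{w^i}{\xi_i^2+\zeta_i^2}+C\tau\rho_i,\qquad
\|w-w^i\|_1\le Ct\ip{w^i}{|\xi_i|}+C\rho_i .
\end{equation}
Summing, and using \eqref{eq:rho} and $\tau k=\epsilon\sqrt n$, we obtain
\begin{equation}\label{eq:infl}
\frac1{\sqrt n}\sum_i\E\ip{|w-w^i|}{1+|\zeta_i|}\le C\delta .
\end{equation}

\begin{lemma}\label{lem:mom}
For any $B\subseteq[n]$, the vector $Z=n^{-1/2}\sum_{j\in B}\zeta_j$ satisfies $\E\ip{w}{|Z|}\le C$.
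\end{lemma}

\begin{proof}
Let $\psi(z)=\max\{-1,\min\{z,1\}\}$, so that $|z|\le1+z\psi(z)$. For $i\in B$ put $Z^i=Z-\zeta_i/\sqrt n$. Since $\E_i\ip{w^i\psi(Z^i)}{\zeta_i}=0$,
\begin{align*}
\E\ip{w}{Z\psi(Z)}&=\frac1{\sqrt n}\sum_{i\in B}\E\ip{w\psi(Z)-w^i\psi(Z^i)}{\zeta_i}\\
&\le\frac1{\sqrt n}\sum_i\E\ip{|w-w^i|}{|\zeta_i|}+\frac1n\sum_i\E\ip{w^i}{\zeta_i^2}\le C,
\end{align*}
where the last step uses \eqref{eq:infl}.
\end{proof}

\begin{lemma}\label{lem:infl}
Let $A_i$ be functions of the sample with $|A_i|\le Cb$ and $\E_iA_i^2\le C/n$.
\begin{enumerate}
\item[(i)] If the vector $G\ge0$ is a function of $(X_j)_{j\notin J}$, then
\[
\sum_i\E\big[|A_i|\ip{|w-w^i|}{G}\big]\le C\delta\max_s\E G_s .
\]
\item[(ii)] If $G,G^i\ge0$ are vector-valued functions of the sample and $G^i$ does not depend on $X_i$, then
\[
\sum_i\E\big[|A_i|\ind\{G\le G^i+2\}\min\{1,\ip{|w-w^i|}{G}\}\big]
\le C\delta\big(1+\E\ip{w}{G}+\max_i\E\ip{w^i}{G^i}\big).
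\]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $s$, Cauchy--Schwarz and \eqref{eq:trunc} give
\begin{equation}\label{eq:cond}
\E_i\big[|A_i|(t|\xi_{i,s}|+\chi_{i,s})\big]\le Ct/\sqrt n+Cbn^{-q/2}\le C\delta/n .
\end{equation}
(i) Only indices $i\in J$ contribute. Put $\bar g=\max_s\E G_s$ and apply Lemma~\ref{lem:pert}. By \eqref{eq:cond}, its first two terms contribute at most $C(\delta/n)\E\ip{w^i}{G}\le C\delta\bar g/n$. In the other two terms, bound $|A_i|$ by $Cb$ and integrate out $G$, which is independent of $(w,w^i,\chi_i)$. They contribute at most $Cb\bar g\,\E\rho_i$. Sum over $i$ and use \eqref{eq:rho}.

(ii) On the event $\{G\le G^i+2\}$, Lemma~\ref{lem:pert} gives
\[
\min\{1,\ip{|w-w^i|}{G}\}\le Cw^i\big[t|\xi_i|+\chi_i,\ G^i+2\big]+2\rho_i+\min\{1,2w[\chi_i,G]\}.
\]
The first term is handled by \eqref{eq:cond} and the second by \eqref{eq:rho}. For the third, on $\mathcal G$ we have
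\[
\sum_i|A_i|\,w[\chi_i,G]\le Cb\,w[N,G]\le C\epsilon\ip{w}{G}.
\]
Its contribution on $\mathcal G^c$ is at most $Cbn\,\Pp(\mathcal G^c)\le Cb$.
\end{proof}

\subsection{Normal Approximation}
Write $u_h=w(J_h)$, $u_h^i=w(J_h\setminus\{i\})$ and $u_h^{ij}=w(J_h\setminus\{i,j\})$. A subscript $(j)$ stands for the block containing $j$, so $\hat w_j=u_{(j)}^j$. The bounds of the preceding subsection are applied to each block separately and then added.

\textbf{Part 1: bracket the numerator.}
For a sufficiently large $C_1$, define
\[
g_j=\frac{C_1}{\sqrt n}\big\{|\xi_j-\zeta_j|+t(\xi_j^2+\zeta_j^2)+\tau\chi_j\big\},\qquad H=\sum_j\ip{\hat w_j}{g_j}.
\]
By \eqref{eq:trunc}, $\E g_{j,s}\le C\delta/n$, and hence $\E H\le C\delta$. By \eqref{eq:point},
\[
|K_j-\ip{u_{(j)}}{\zeta_j}|\le\sqrt n\ip{\hat w_j}{g_j}+C\tau\ip{u_{(j)}}{\chi_j}.
\]
Summing over $j$ shows that
\begin{equation}\label{eq:bracket}
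\Big|W-\sum_h\ip{u_h}{Z_h}\Big|\le H+C\epsilon\qquad\text{on }\mathcal G .
\end{equation}
For $\eta\in\{-1,1\}$ define
\[
F=\sum_h\ip{u_h}{Z_h}+\eta H,\qquad S^2=\frac1m\sum_h\ip{u_h}{\Gamma u_h},\qquad T=F/S .
\]
We will show that $\dK(T)\le C\delta$ for both signs. Since $S\ge\sigma_0/2$, this and \eqref{eq:bracket} imply
\begin{equation}\label{eq:WS}
\dK(W/S)\le C\delta .
\end{equation}

Let $Z_h^i$ be $Z_h$ with the term of observation $i$ omitted, if it is present. Put
\begin{gather*}
F_i=\sum_h\ip{u_h^i}{Z_h^i}+\eta\sum_{j\ne i}\ip{u_{(j)}^{ij}}{g_j},\qquad S_i^2=\frac1m\sum_h\ip{u_h^i}{\Gamma u_h^i},\qquad T_i=F_i/S_i,\\
L_i=\ip{\hat w_i}{\zeta_i}/\sqrt n,\qquad A_i=L_i/S_i,\qquad\Delta_i=\sum_h\|u_h-u_h^i\|_1 .
\end{gather*}
The variables $T_i$ and $A_i$ satisfy the hypotheses of Lemmas~\ref{lem:stein} and~\ref{lem:infl}, with $a=Cb$. Both $S$ and $S_i$ lie in $[\sigma_0/2,C]$, and $|S^{-1}-S_i^{-1}|\le C\Delta_i$. Lemma~\ref{lem:mom} gives $\E|F|+\E|F_i|\le C$. So the first term in Lemma~\ref{lem:stein} is at most $Cb$.

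\textbf{Part 2: the sum and the sum of squares.}
Let $\hat A_i=\ip{u_{(i)}}{\zeta_i}/(\sqrt nS)$. By \eqref{eq:infl} and Lemma~\ref{lem:infl}(i) with $G=1$,
\[
\sum_i\E|\hat A_i-A_i|\le\frac C{\sqrt n}\sum_i\E\ip{|u_{(i)}-u_{(i)}^i|}{|\zeta_i|}+C\sum_i\E|A_i|\Delta_i\le C\delta .
\]
Since $\sum_i\hat A_i=T-\eta H/S$, it follows that $\E|T-\sum_iA_i|\le C\delta$. Next,
\[
\sum_i\hat A_i^2=\frac1{mS^2}\sum_h\ip{u_h}{\hat\Gamma_hu_h}.
\]
This is within $C\epsilon$ of $1$ on $\mathcal G$, and it never exceeds $C\tau^2=Cnb^2$. As $|A_i|+|\hat A_i|\le Cb$, we conclude that
\[
\E\Big|1-\sum_iA_i^2\Big|\le C(\epsilon+b^2+b\delta)\le C\delta .
\]

\textbf{Part 3: the increments.}
Let $R_i=F-F_i-L_i$. Directly from the definitions,
\[
R_i=\sum_h\ip{u_h-u_h^i}{Z_h}+\eta\ip{\hat w_i}{g_i}+\eta\sum_{j\ne i}\ip{u_{(j)}^j-u_{(j)}^{ij}}{g_j}.
\]
For the first sum, use Lemma~\ref{lem:infl}(ii) with $G=|Z_h|$ and $G^i=|Z_h^i|$, together with Lemma~\ref{lem:mom}. Here $G\le G^i+2$ always holds. For the middle term, $\sum_i\E|A_i|\ip{\hat w_i}{g_i}\le Cb\delta$. For the last sum, fix $j$ and use Lemma~\ref{lem:infl}(i) with $J=J_{(j)}\setminus\{j\}$ and $G=g_j$. Each $j$ contributes at most $C\delta^2/n$. Altogether,
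\[
\sum_i\E\big[|A_i|\min\{1,|R_i|\}\big]\le C\delta .
\]
Now $T-T_i-A_i=R_i/S_i+F(S^{-1}-S_i^{-1})$. If $|R_i|\le1$, then $|F|\le|F_i|+2$, because $|L_i|\le2b\le1$. Therefore
\[
\min\{1,|T-T_i-A_i|\}\le C\min\{1,|R_i|\}+C\,\ind\{|F|\le|F_i|+2\}\min\{1,|F|\Delta_i\}.
\]
Apply Lemma~\ref{lem:infl}(ii) to the second term, with the constant vectors $G=|F|$ and $G^i=|F_i|$. The last term in Lemma~\ref{lem:stein} is thus at most $C\delta$. This proves $\dK(T)\le C\delta$, and hence \eqref{eq:WS}.

\textbf{Part 4: the variance estimator.}
Write $D_j=\ip{u_{(j)}}{\theta}+\ip{u_{(j)}}{\zeta_j}+e_j$, where
\[
e_j=\ip{\hat w_j}{\xi_j-\zeta_j}+\ip{\hat w_j-u_{(j)}}{\zeta_j+\theta}.
\]
We have $|\theta_s|\le M$. So the second summand is bounded by $C\tau$, and by \eqref{eq:infl} its $L^1$ norm, averaged over $j$, is at most $C\delta/\sqrt n$. The first summand is controlled by \eqref{eq:trunc} and Jensen's inequality. Hence $\mathcal R=n^{-1}\sum_j(\tau|e_j|+e_j^2)$ satisfies $\E\mathcal R\le Cb\delta\le C\delta^2$.

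Let $\hat\sigma_{\rm in}^2=n^{-1}\sum_h\sum_{j\in B_h}(D_j-\bar D_h)^2$, where a bar with subscript $h$ denotes the average over $B_h$. The term $\ip{u_{(j)}}{\theta}$ is constant on each block, so
\[
\hat\sigma_{\rm in}^2=\frac1n\sum_j\big(\ip{u_{(j)}}{\zeta_j}+e_j\big)^2-\frac1m\sum_h\Big(\frac{m\ip{u_h}{Z_h}}{\sqrt n}+\bar e_h\Big)^2 .
\]
By Lemma~\ref{lem:good}, $|\hat\sigma_{\rm in}^2-S^2|\le C(\epsilon+\mathcal R)$ on $\mathcal G$. Markov's inequality gives $\Pp(|\hat\sigma_{\rm in}/S-1|>C\delta)\le C\delta$. We also have $\sup_x|\Phi((1+y)x)-\Phi(x)|\le C|y|$ for $|y|\le1/2$. Together with \eqref{eq:WS}, these facts yield
\[
\dK(W/\hat\sigma_{\rm in})\le C\delta .
\]
If $m=1$, then $\hat\sigma_{\rm in}=\hat\sigma_r$, which proves (a). In general $\hat\sigma_{\rm in}\le\hat\sigma_r$. So for $x>0$, the inequality $\hat T_r\ge x$ implies $W/\hat\sigma_{\rm in}\ge x$, which proves (b). \qed

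\section{Proofs of the Lower Bounds}\label{app:lower}

Throughout, $V=n$ and $t=\lambda/(n-1)$. Both $\tilde T_r$ and $\hat T_r$ have the sign of $W$. Thus $|\Pp(W\le0)-1/2|$ is a lower bound for both Kolmogorov distances. A \emph{sign} is a uniform random variable on $\{-1,1\}$.

\subsection{Proof of Theorem~\ref{th:lowlam}}
Let $U,U',U''$ be independent signs. Take $r=1$ and $X=a(U,-U'-U'',-U')$, where $a\ge1$. The smallest eigenvalue of the covariance is $a^2(3-\sqrt5)/2>1/3$. Put
\[
Z=n^{-1/2}\sum_jU_j'',\qquad\beta=at\sqrt n,\qquad g(y)=(1+e^{-y})^{-1},\qquad g_\pm=g\big(\beta(Z\pm n^{-1/2})\big).
\]
At observation $j$, the second coordinate has weight $g_-$ if $U_j''=1$ and weight $g_+$ otherwise. Counting the two cases gives
\[
\frac Wa=\frac1{\sqrt n}\sum_j(U_j+U_j')+H,\qquad H=Z\,\frac{g_++g_-}2-\sqrt n\,\frac{g_+-g_-}2 .
\]
By the classical Berry--Esseen theorem, applied conditionally on $Z$,
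\begin{equation}\label{eq:sign}
\Pp(W\le0)=\E\Phi(-H/\sqrt2)+O(n^{-1/2}).
\end{equation}

\emph{Small $\beta$.} We have $g(y)=1/2+y/4+\varrho(y)$ with $|\varrho(y)|\le|y|^3$ and $|\varrho'(y)|\le y^2$. Hence
\[
|H-Z/2-\beta(Z^2-1)/4|\le C\beta^3(1+Z^4).
\]
For $\beta\le1$, Taylor's formula, the symmetry of $Z$ and $\E Z^4\le3$ give
\[
\E\Phi(-H/\sqrt2)=\frac12-\frac\beta{4\sqrt2}\,\E\big[\varphi(Z/\sqrt8)(Z^2-1)\big]+O(\beta^2).
\]
By the central limit theorem, the last expectation tends to $(2\pi)^{-1/2}(8/9)^{1/2}(8/9-1)<0$. So there are $c,C_0,\beta_0>0$ such that $\Pp(W\le0)\ge1/2+c\beta$ whenever $n$ is large and $C_0/\sqrt n\le\beta\le\beta_0$. Taking $a=1$ settles the range $C_0/\sqrt n\le t\sqrt n\le\beta_0$.

\emph{Large $\beta$.} If $|Z|\ge\eta\ge2n^{-1/2}$, then
\[
|g_\pm-\ind\{Z>0\}|\le e^{-\beta\eta/2},\qquad\sqrt n\,|g_+-g_-|\le2\beta e^{-\beta\eta/2}.
\]
Thus $H-\max\{Z,0\}\to0$ in probability as $\min\{n,\beta\}\to\infty$. By \eqref{eq:sign}, there are $\beta_1,c>0$ such that $\Pp(W\le0)\le1/2-c$ for all $\beta\ge\beta_1$ and large $n$. Taking $a=\max\{1,\beta_1/\beta_0\}$ settles the range $t\sqrt n\ge\beta_0$.

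In the remaining range $\lambda\le C_0$. Take $p=2$ and $X=(U,U')$. Then $\Pp(W=0)=\binom{2n}n4^{-n}\ge1/(2\sqrt n)$, so both distances are at least $1/(4\sqrt n)$. \qed

\subsection{Proof of Theorem~\ref{th:lowp} and Remark~\ref{rem:stud}}\label{app:heavy}
We construct a law under which the weights identify a few marked observations in the training set. Leaving out any one marked observation then produces the same bias.

\textbf{Part 1: the construction.}
Choose an integer $\kappa\in[1,n/8]$, a number $\tau\in[1,\sqrt{n/\kappa}]$ and an integer $m$. Put
\[
\ell=4\kappa,\qquad R=mn^7,\qquad L=2t^{-1}\log R,
\]
and assume $m\ge n^4\max\{1,L\}$. Each observation has a mark $B\sim\mathrm{Bernoulli}(\kappa/n)$, a tag $\omega$ uniform on $\Omega=[m]\times\{-1,1\}$, and a sign $U$, all independent. Let $\varepsilon(\omega)$ be the second component of the tag.

For $A\subseteq\Omega$ with $|A|\le\ell+1$, let $\pi(A)=\prod_{\omega'\in A}\varepsilon(\omega')$ if $|A|\le\ell$, and $\pi(A)=0$ otherwise. Define the centered variable
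\[
\Upsilon_A=(1-B)\,\ind\{\pi(A)=-1\}\,U+B\tau\,\pi(A)\,\varepsilon(\omega)+L\Big(B\ind\{\omega\in A\}-\frac{\kappa|A|}{2mn}\Big).
\]
Each such set $A$ is assigned $n_A=R^{2\ell+3-|A|}$ coordinates. Using further independent signs $U^0$ and $U^s$, put $X_r=U^0$, and put $X_s=-\Upsilon_A-U^s$ for each coordinate $s$ assigned to $A$. Thus $Y_s=U^0+\Upsilon_A+U^s$, $\mu=0$ and $\operatorname{Cov}(X)\succeq I$. There are at most $R^{\ell+1}$ sets $A$. The dimension is at most
\[
1+R^{2\ell+3}(1+1/R)^{2m}\le R^{12\kappa}.
\]
Let $N=\sum_jB_j$ and $\Pi=\prod_{j:B_j=1}\varepsilon(\omega_j)$, and let $\varsigma=\ind\{N\le\ell,\ \Pi=-1\}$. Define
\[
K_j^*=U_j^0+(1-B_j)\varsigma U_j+B_j\tau\Pi\,\ind\{N\le\ell+1\}.
\]

\begin{lemma}\label{lem:memo}
With probability at least $1-C/n$, we have $\sum_j|K_j-K_j^*|\le1$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. We have $nt^2\le4$, $t\tau\le2$ and $\kappa t^2\tau^2\le4$. For each training set $J=[n]\setminus\{j\}$, let $\Xi_s$ be $\exp(t\sum_{i\in J}U_i^s)$ divided by its mean, so that $\E\Xi_s^2\le e^8$. The following three statements hold together with probability at least $1-C/n$.
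\begin{itemize}
\item All tags are distinct. This follows from $m\ge n^4$.
\item Both $t\sum_i(1-B_i)U_i$ and $t\tau\sum_iB_i\varepsilon(\omega_i)$ are at most $\log n$ in absolute value. Indeed, each is symmetric and its exponential has mean at most $e^4$.
\item For every $J$ and $A$, the average of $\Xi_s$ over the coordinates assigned to $A$ lies in $[1/2,2]$. This follows from Chebyshev's inequality and a union bound, since $n_A\ge R^{\ell+2}$.
\end{itemize}
Work on this event. Let $A_J$ be the set of tags of the marked observations in $J$. Because $e^{tL}=R^2$, the total weight that $\hat w_j$ gives to the coordinates of $A$ is proportional to
\[
R^{2|A\cap A_J|-|A|}\,e^{E_A}=R^{|A\cap A_J|-|A\setminus A_J|}\,e^{E_A},\qquad\text{where }|E_A|\le2\log n+C .
\]
Put $a^*=\min\{|A_J|,\ell+1\}$, and call $A$ \emph{correct} if $A\subseteq A_J$ and $|A|=a^*$. Ignoring the factors $e^{E_A}$, the correct sets have total weight $\binom{|A_J|}{a^*}R^{a^*}$. Since $\binom{|A_J|}{a^*-i}\le n^i\binom{|A_J|}{a^*}$, all sets together have at most
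\[
(1-n/R)^{-1}(1+1/R)^{2m}\le1+Cn^{-7}
\]
times that weight. Restoring the factors $e^{E_A}$, the incorrect sets receive weight at most $Cn^{-3}$.

All correct sets have the same value of $\pi$. If $B_j=0$, it is $\Pi\ind\{N\le\ell\}$. If $B_j=1$, it is $\Pi\varepsilon(\omega_j)\ind\{N\le\ell+1\}$. For correct $A$, the first two terms of $\Upsilon_{j,A}$ therefore add up to $K_j^*-U_j^0$. For any $A$, their sum is bounded by $\sqrt n$ in absolute value. So the incorrect sets contribute at most $Cn^{-3/2}$ to $\sum_j|K_j-K_j^*|$ through these terms.

Two errors remain. The third term of $\Upsilon_{j,A}$ has $L^1$ norm at most $Ln/m\le n^{-3}$ and is independent of $\hat w_j$. For the noise $\sum_s\hat w_{j,s}U_j^s$, let $\mathcal E_j$ be the event that the third statement above holds for $J$. It is independent of observation $j$, and on it
\[
\sum_s\hat w_{j,s}^2\le4\sum_An_A^{-2}\sum_{s\text{ assigned to }A}\Xi_s^2 .
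\]
The right side has mean at most $C/R$. Hence the noise, restricted to $\mathcal E_j$, has $L^1$ norm at most $CR^{-1/2}\le Cn^{-3}$. Summing both errors over $j$ and applying Markov's inequality completes the proof.
\end{proof}

\textbf{Part 2: the law of the statistic.}
Put $\Lambda=\kappa\tau/\sqrt n$. By Lemma~\ref{lem:memo}, with probability at least $1-C/n$,
\begin{equation}\label{eq:rep}
\sqrt n\,W=\sum_jU_j^0+\varsigma\sum_{j:B_j=0}U_j+\tau N\Pi\,\ind\{N\le\ell+1\}+\vartheta,\qquad|\vartheta|\le1 .
\end{equation}
Condition on the marks and tags, and apply the Berry--Esseen theorem to the sum of signs. Given $N\ge1$, the variable $\Pi$ is a sign. Averaging over it gives
\[
\frac12-\Pp(W\le0)=\frac12\,\E\Big[\Big\{\Phi\Big(\frac{\tau N}{\sqrt n}\Big)-\Phi\Big(\frac{\tau N}{\sqrt{2n-N}}\Big)\Big\}\ind\{N\le\ell\}\Big]+O(n^{-1/2}).
\]
The case $N=\ell+1$ contributes nothing, because there $\varsigma=0$ and the shift is symmetric.

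The integer mean $\kappa$ is a median of the binomial variable $N$ \citep{KB}. With Markov's inequality, this gives $\Pp(\kappa\le N\le4\kappa)\ge1/4$. On that event $2n-N\ge3n/2$. Consequently
\begin{equation}\label{eq:low}
\dK(\hat T_r)\ge c\Lambda-Cn^{-1/2}\qquad\text{if }\Lambda\le1 .
\end{equation}
Suppose instead that $\Lambda\to\infty$. Then $\kappa\ge\Lambda^2\to\infty$, so $N/\kappa\to1$ in probability. By \eqref{eq:rep}, $\Pi W\to\infty$ in probability. Also, by Lemma~\ref{lem:memo},
\[
\hat\sigma_r^2\le\frac1n\sum_jK_j^2\le C(1+N\tau^2/n)=O_P(1)
\]
with probability tending to one. Hence $\Pi T_r\to\infty$ in probability, and
\begin{equation}\label{eq:half}
\Pp(r\in\widehat C)\to1/2\qquad\text{if }\Lambda\to\infty .
\end{equation}

\textbf{Part 3: the choice of parameters.}
For (a) and (b), take $\tau=(n/\kappa)^{1/q}$ and $m=\lceil n^{2q+4}\rceil$. Since $\lambda\ge1$, we have $L\le n^2$ for large $n$, so the assumption on $m$ holds. Moreover
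\[
\|Y_s\|_q\le3+\tau(\kappa/n)^{1/q}+2L(n/m)^{1/q}\le6 .
\]
The dimension is at most $n^{a_q\kappa}$, where $a_q=12(2q+12)$. Here $\Lambda=\kappa^{1-1/q}n^{1/q-1/2}$. Let $\kappa_p=\lfloor\log p/(a_q\log n)\rfloor$, which has the same order as $k$ when $p\ge n^{a_q}$.

For (a), take $\kappa=\min\{\kappa_p,\lfloor n^{(q-2)/(2q-2)}\rfloor\}$. Then $\Lambda\le1$, $\Lambda\asymp\min\{1,\epsilon\}$ and $\sqrt n\,\Lambda\ge n^{1/q}\to\infty$. So \eqref{eq:low} proves the claim. For (b), take $\kappa=\min\{\kappa_p,\lfloor n/8\rfloor\}$. Then $\Lambda\to\infty$, and \eqref{eq:half} applies.

For (c), take $\tau=1$ and $\kappa=\lceil n^{3/4}\rceil$, so that $\Lambda\to\infty$. For fixed $n$ and $\lambda$ we have $L=O(\log m)$. Since $\gamma<1$, we can choose $m$ so large that $m\ge n^4\max\{1,L\}$ and $\exp(L^\gamma)\le m/n$. Then $|Y_s|\le4+LB\ind\{\omega\in A\}$, and
\[
\E\exp(|Y_s|^\gamma)\le e^4\{1+\exp(L^\gamma)\,n/m\}\le2e^4 .
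\]
Now \eqref{eq:half} gives the coverage claim. Since $\sigma_r$ is bounded and $|W|\to\infty$, we also have $|\tilde T_r|\to\infty$ in probability.

Finally, for Remark~\ref{rem:stud}, use the parameters of (a) with $\kappa=1$. Then $\Lambda\to0$ and $N$ converges in law to a Poisson variable with mean one. So $\Pp(\varsigma=1)$ has a limit in $(0,1)$. By \eqref{eq:rep}, $W$ converges in law to the corresponding mixture of $\mathcal N(0,1)$ and $\mathcal N(0,2)$. \qed

\end{document}
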